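\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hol}{hol}

\title[Floer generators and principal parts]{Floer generators and principal parts for tropical Lagrangian surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
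Let $L_f\subset(\bC^*)^2$ be the hyperk\"ahler rotation of a complex curve $\{f=0\}$ of any genus. We show that the Floer support of $L_f$ is an algebraic curve with the same Newton polygon as $f$, and that $HW^0(L_f,L_f)$ is the ring of functions on a partial normalization of this curve. In the limit of long cylindrical ends, the coefficients of a Floer cocycle are the Laurent coefficients of the corresponding function at the punctures. This gives a distinguished basis in every genus, and it determines the constants left open in Chang's theorem on the four-punctured sphere. The partial normalization is trivial in genus zero and near the tropical limit, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry identifies Floer cohomology groups with spaces of functions, or of sections, on a mirror variety. A Floer complex is generated by intersection points, so one can ask which functions these points represent. Polishchuk and Zaslow \cite{PZ} found theta functions on an elliptic curve, and Abouzaid \cite{Abo06} found monomials on a toric variety. The canonical bases of Gross, Hacking and Keel \cite{GHK} for log Calabi--Yau surfaces follow the same picture. Much less is known when the mirror is an affine curve of negative Euler characteristic.

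The expected mirrors of curves in a two-dimensional torus are the tropical Lagrangians of Matessi \cite{Mat}, Mikhalkin \cite{Mik} and Hicks \cite{Hic20}. Granting a suitable extension of the Fukaya category, Hicks showed that they are mirror to structure sheaves of divisors, which he identified up to rational equivalence. He also computed the tropicalization of their Floer support \cite{Hic22}. For the exact Lagrangians attached to bipartite graphs, Treumann, Williams and Zaslow \cite{TWZ} identified the mirror with the spectral sheaf of the Kasteleyn operator. Abouzaid and Auroux \cite{AA} obtained the ring of functions on a hypersurface from a different Floer theory. These results do not single out a basis.

The closest earlier work is that of Chang \cite{Cha}. He constructs a Lagrangian $L_f$ by hyperk\"ahler rotation of the curve $\{f=0\}$, and he finds bases for two surfaces of genus zero: the pair of pants, and the surface $L_q$ given by $f=1-z_1-z_2+q^{-1}z_1z_2$. His main theorem \cite[Theorem 1.1]{Cha} says that for $q\notin\bR$ the ring $HW^0(L_q,L_q)$ has a basis
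\[
x^0+y^0,\qquad x^i+b_iy^0,\qquad y^i+a_ix^0\qquad(i\neq0),
\]
corresponding to the functions $1$, $z_1^i+B_i$ and $z_2^i+A_i$. The constants $a_i,b_i$ are left undetermined, as are $A_i,B_i$ for $i>0$. The proof assumes two forms of homological mirror symmetry, as well as regularity of the standard complex structure.

We treat curves of every genus, without these assumptions. Let $f$ have smooth zero set and Newton polygon $\Delta$, and let $g$ be the number of interior lattice points of $\Delta$. We impose a generic condition on the edges (Assumption~\ref{ass}), which is vacuous for the polygons considered in \cite{Cha}. Let $L$ be $L_f$, made cylindrical at infinity by a small Hamiltonian isotopy. Give it a spin structure and any rank one unitary local system over the Novikov field $\Lambda$, and put $A=HW^0(L,L)$. Points $\rho\in(\Lambda^*)^2$ parametrize fiber tori $F_\rho$ with local systems.

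\begin{theorem}[Theorems~\ref{thm:curve} and \ref{thm:basis}, Propositions~\ref{prop:trop} and \ref{prop:sharp}]\label{thm:A}
There is a squarefree $\check f\in\Lambda[z_1^{\pm},z_2^{\pm}]$ with Newton polygon $\Delta$ such that the following hold for $B=\Lambda[z_1^{\pm},z_2^{\pm}]/(\check f)$.
\begin{enumerate}
\item $HF^\bullet(F_\rho,L)\neq0$ if and only if $\check f(\rho)=0$.
\item The ring $A$ is commutative and lies between $B$ and its normalization, and $\dim_\Lambda A/B\le g$.
\item $A=B$ if $g=0$, or if $f$ is close enough to a smooth tropical limit.
\item For $f=z_1+z_2+(z_1z_2)^{-g}$ with $g\ge1$ and a suitable local system, $\dim_\Lambda A/B=g$.
\end{enumerate}
\end{theorem}

Thus the natural guess that $A=B$ for all $f$ is false in every positive genus, and the bound in (2) is sharp.

To describe the basis, we use a Hamiltonian $H_k$ that wraps each end $k$ times after a neck of length $R$. Its generators of degree zero are $x_e^1,\dots,x_e^k$ on each end $e$, together with an innermost generator $x_e^0$ on the ends in a chosen set $I$. The ends correspond to the punctures of $\Spec A$, and at the puncture $e$ a chosen monomial $t_e$ has a simple pole.

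\begin{theorem}[Theorem~\ref{thm:basis}]\label{thm:B}
For large $R$, the group $HF^0(H_k)$ is the space of functions in $A$ with poles of order at most $k$. If such a function has the expansion $\sum_ja_{e,j}t_e^j$ at the puncture $e$, then its Floer cocycle converges $T$-adically, as $R\to\infty$, to
\[
\sum_{e}\sum_{j=1}^k a_{e,j}\,x_e^j+\sum_{e\in I}a_{e,0}\,x_e^0 .
\]
If $L$ is exact, the cocycle equals this sum for all large $R$.
\end{theorem}

In the limit, then, a cochain is closed exactly when it is the principal part of a function. All but finitely many generators are the leading term of a distinguished cocycle, and the exceptions are the analogues of Weierstrass gaps. For Chang's surface no limit is needed.

\begin{theorem}[Theorem~\ref{thm:Lq}]\label{thm:C}
For $q\notin\bR$, the cocycles $x^0+y^0$, $x^i+y^0$ and $y^i+x^0$ $(i\ne0)$ represent $1$, $z_1^i$ and $z_2^i$. That is, $a_i=b_i=1$ and $A_i=B_i=0$. For real $q\neq0,1$ the same holds in the limit $R\to\infty$.
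\end{theorem}

We do not prove that the limit in Theorem~\ref{thm:B} is attained for a general non-exact $L$, nor that $A=B$ for a generic local system. Our Floer data have the same shape as Chang's but are not literally his. We keep the Lagrangian fixed, define $HW$ as the usual direct limit over Hamiltonians, and adapt the almost complex structure to the ends.

From \cite{Cha} we take the long necks, the ``argument constraint'' coming from the special Lagrangian condition, and the use of a distant fiber torus to evaluate functions. Excluding disks by a second closed form is an idea of Solomon and Verbitsky \cite{SV}. We also use Seidel's action of Hamiltonian loops \cite{Sei97}, which Hanlon \cite{Han} applied to toric mirrors, and Fukaya's trick \cite{Fuk,Abo14}. Disks with one infinite end, which we have to exclude, are studied for spectral curves in \cite{CN}.

Section~\ref{sec:lag} sets up the geometry, and Section~\ref{sec:disks} proves the argument constraint in arbitrary genus. Section~\ref{sec:floer} constructs the Floer theory. In Section~\ref{sec:basis} we recover the mirror curve from its expansions at the ends and prove the theorems.

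\section{Tropical Lagrangians in $(\bC^*)^2$}\label{sec:lag}

\subsection{Hyperk\"ahler Rotation and Cylindrical Ends}

Let $X=\bR^2\times(\bR/\bZ)^2$ have coordinates $(p,\theta)$, and let $J_0$ be the complex structure with holomorphic coordinates $Z_j=e^{2\pi(p_j+i\theta_j)}$. Our angles have period one, which only rescales the Novikov variable of \cite{Cha}. Put
\[
\omega=dp_1\wedge d\theta_1+dp_2\wedge d\theta_2,\qquad \sigma_0=dp_1\wedge dp_2-d\theta_1\wedge d\theta_2 .
\]
The form $\sigma_0$ is the real part of a holomorphic volume form. Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$. Both $\omega$ and $\sigma_0$ vanish on
\[
L_f=\bigl\{f\bigl(e^{2\pi(p_1-i\theta_2)},e^{2\pi(p_2+i\theta_1)}\bigr)=0\bigr\}.
\]

\begin{assumption}\label{ass}
The polygon $\Delta$ is two-dimensional, and $df\ne0$ along $\{f=0\}$. For each edge of $\Delta$, the one-variable polynomial formed by the terms of $f$ on that edge has simple roots with distinct absolute values.
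\end{assumption}

Then $L_f$ is a connected graded surface of genus $g$, with one end $e$ for each of these roots. Let $b$ be the number of ends, and let $v_e$ be the primitive outer normal of the edge of $e$. For each edge choose a positive basis $(\beta,\alpha)$ of $\bZ^2$ with $\langle\beta,v_e\rangle=1$ and $\langle\alpha,v_e\rangle=0$. We write $\beta_e,\alpha_e$ when the end matters. Along $e$ the function $\langle\alpha,p\rangle$ tends to a constant $c_e$, and parallel ends have different constants. In the coordinates
\[
p_\beta=\langle\beta,p\rangle,\qquad p_\alpha=\langle\alpha,p\rangle-c_e,\qquad \theta=\theta_\beta\beta+\theta_\alpha\alpha,
\]
we have $\omega=dp_\beta\wedge d\theta_\beta+dp_\alpha\wedge d\theta_\alpha$ and $\sigma_0=dp_\beta\wedge dp_\alpha-d\theta_\beta\wedge d\theta_\alpha$.

A function $\psi(p_\beta,\theta_\alpha)$ defines the Lagrangian graph $\theta_\beta=\mathrm{const}+\partial\psi/\partial p_\beta$, $p_\alpha=-\partial\psi/\partial\theta_\alpha$. On this graph $\sigma_0=-\nabla^2\psi\,dp_\beta\wedge d\theta_\alpha$. The end $e$ of $L_f$ is the graph of an exponentially decaying harmonic function $\psi_e$.

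\begin{definition}
Choose a small closed $1$-form $\xi_0$ on $L_f$, equal to $\delta_e\,d\theta_\alpha$ far along each end, such that
\begin{equation}\label{eq:nonres}
\textstyle\int_\Sigma\sigma_0\neq\int_{\partial\Sigma}\xi_0\quad\text{for all }\Sigma\in H_2(X,L_f)\text{ with }\int_\Sigma\omega\neq0 .
\end{equation}
Far along each end, replace $\psi_e$ by a function $\tilde\psi_e$ with small derivatives that interpolates between $\psi_e$ and an affine function of $p_\beta$ of slope $\delta_e$. The resulting Lagrangian $L$ is a \emph{cylindrical model} of $L_f$.
\end{definition}

A class $\Sigma$ in \eqref{eq:nonres} has nonzero boundary, so the condition removes only countably many hyperplanes from $H^1(L_f;\bR)$. If $L_f$ is exact, we can take $\xi_0=0$. The model $L$ is Hamiltonian isotopic to $L_f$, and its ends are half-cylinders $\{p_\alpha=0,\ \theta_\beta=\mathrm{const}\}$. We take the modification as small as later arguments require. In particular, $L$ lies within distance one of $L_f$.

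\begin{lemma}
There is a form $\sigma=\sigma_0-d\hat\xi$, with $\hat\xi$ small and compactly supported near $L$, such that $\sigma|_L=0$ and $\int_\Sigma\sigma\ne0$ for all $\Sigma\in H_2(X,L)$ with $\int_\Sigma\omega\neq0$.
\end{lemma}

\begin{proof}
Put $*d\psi=\psi_{\theta_\alpha}dp_\beta-\psi_{p_\beta}d\theta_\alpha$, and let $\psi_e^*$ be the decaying function with $d\psi_e^*=*d\psi_e$. Let $\chi$ be a cutoff on the end, equal to $1$ where $L=L_f$ and to $0$ far out. The form $\xi_1=*d\tilde\psi_e-d(\chi\psi_e^*)$ vanishes on the unmodified part and equals $-\delta_ed\theta_\alpha$ far out, and $d\xi_1=\sigma_0|_L$. Extend the small compactly supported form $\xi_0+\xi_1$ to a form $\hat\xi$ on $X$. Every class $\Sigma$ has a representative with boundary in the unmodified part, so the last claim is \eqref{eq:nonres}.
\end{proof}

\subsection{Almost Complex Structures}

Choose disjoint narrow cones around the directions $v_e$. Let $\Phi(p)$ be smooth and positive for $p\neq0$ and homogeneous of degree one. We take $\Phi=|p|$ outside the cones, and $\Phi=p_\beta$ on a smaller cone around each $v_e$. Fix $r_0$ so large that $L$ is cylindrical and $\sigma=\sigma_0$ where $\Phi\ge r_0/2$, and put $r=\Phi-r_0$. We call $\{r\le0\}$ the \emph{core} and $\{r\ge0\}$ the \emph{exterior}.

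We foliate the exterior part of the plane by rays, which are radial outside the smaller cones. In a smaller cone, use the coordinates $(\langle\beta,p\rangle,\langle\alpha,p\rangle)$ and give the ray starting at $(r_0,y)$ the slope $\varsigma(y)$. Here $\varsigma$ is nondecreasing, vanishes for $|y|\le y_0$, and equals $y/r_0$ for $|y|\ge2y_0$, where $y_0=1+\max|c_e|$. This is possible for large $r_0$. Let $V$ be the vector field along the rays with $dr(V)=1$. Then
\begin{equation}\label{eq:rays}
dV\text{ and }d(p-rV)\text{ annihilate }V\text{ and act on }\ker dr\text{ by scalars}\ge0 .
\end{equation}
Let $\Pi$ be the Lipschitz retraction of $X$ onto the core given by $(p,\theta)\mapsto(p-rV,\theta)$ on the exterior. Put
\[
\lambda=\langle V,d\theta\rangle,\qquad \omega'=\Pi^*\omega .
\]
Thus $\omega'=\omega$ on the core and $\omega'=\omega-d(r\lambda)$ on the exterior.

Fix $d\le1$ so small that the \emph{tubes} $U_e=\{p_\beta\ge r_0,\ |p_\alpha|\le d\}$ are disjoint. On $U_e$ we have $r=p_\beta-r_0$, $\lambda=d\theta_\beta$ and $\omega'=dp_\alpha\wedge d\theta_\alpha$. In particular $\lambda$ vanishes on the ends of $L$.

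\begin{lemma}\label{lem:J}
There is a uniformly $\omega$-tame almost complex structure $J$ with bounded derivatives such that:
\begin{enumerate}
\item $\sigma$ vanishes on complex lines, so $L$ bounds no nonconstant $J$-holomorphic disk;
\item $p_\beta+i\theta_\beta$ and $p_\alpha+i\theta_\alpha$ are holomorphic on each tube;
\item on the exterior, $\lambda=-dr\circ J$, and $d\lambda$ and $\omega'$ are nonnegative on complex lines;
\item $J=J_0$ away from the support of $\hat\xi$ and from the part of the cones where $\Phi\ge r_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive symmetric matrix $G(p)$ defines a compatible structure by $J(a\cdot\partial_p)=Ga\cdot\partial_\theta$. If $\det G=1$, then $\sigma_0$ vanishes on its complex lines. On the exterior let $G$ be the unique such matrix with $GV=dr$. This gives (2), and \eqref{eq:rays} gives (3). Outside the cones $G$ is the identity. Extend $G$ over the core with determinant one, keeping it equal to the identity outside the cones and for $\Phi\le r_0/2$.

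On the support of $\hat\xi$, the forms $\sigma$ and $dp_1\wedge d\theta_2-dp_2\wedge d\theta_1$ span a positive plane for the wedge product. Let $J$ be the structure near $J_0$ for which this is the plane of real forms of type $(2,0)+(0,2)$. It is tame, and it equals $J_0$ where $\sigma=\sigma_0$. This proves (1) and (4).
\end{proof}

\subsection{Wrapping Hamiltonians}

Suppose that a loop $a$ in $L$ is homologous in $X$ to $w\beta_e$, with $w\neq0$. Let $\mathsf c_\varphi$ be a $\theta_\beta$-circle in $U_e$ with $p_\alpha=0$ and $\theta_\alpha=\varphi$. Define $\Theta(a,\varphi)\in\bR/\bZ$ as the integral of $\sigma$ over a chain with boundary $a-w\mathsf c_\varphi$. It depends only on $\varphi$ and $[a]\in H_1(L)$, and $\Theta(a,\varphi)=\Theta(a,0)\pm w\varphi$. Avoiding a countable set, we fix $\varphi_e$ such that
\begin{equation}\label{eq:generic}
\Theta(a,\varphi_e)\neq0\quad\text{for all such loops }a .
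\end{equation}

Fix a nonempty set $I$ of ends which, with any end, contains all ends parallel to it. Choose smooth functions $P$ and $M$ on $X$, and $h$ on $\bR$, as follows.
\begin{itemize}
\item On the exterior, $P$ is a function of $p$, homogeneous of degree one, with $|P|\le\Phi$. It equals $-\Phi$ on the smaller cones of the ends in $I$, and $\Phi$ on the other smaller cones. The restriction $P|_L$ is Morse without local minima. This can be arranged because $L$ is connected and $I\ne\emptyset$.
\item On $U_e$ we have $M=-\chi(p_\alpha)\cos2\pi(\theta_\alpha-\varphi_e)$, where $\chi=1$ near $0$ and $\chi$ is supported in $(-d/2,d/2)$. On the rest of the exterior, $M=0$.
\item The function $h$ is convex, vanishes for $r\le R$, and has slope $k+\frac12$ for $r\ge2R$. Moreover $h''>0$ wherever $h'\pm R^{-1}$ is an integer.
\end{itemize}
Here $k\ge0$ is an integer, and $R$ always exceeds a constant independent of $k$. Put
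\[
N=h(r)+R^{-1}P,\qquad H_k=N+R^{-2}M,\qquad \kappa=R^{-1}dP(V).
\]
On $U_e$ the function $\kappa$ is a constant $\kappa_e=\pm R^{-1}$, which is negative exactly when $e\in I$. Since $dr$ and $dP$ are constant along the rays, on the exterior we have
\begin{equation}\label{eq:ids}
\begin{aligned}
dr(X_N)&=0,&\lambda(X_N)&=h'+\kappa,& d\lambda(\cdot,X_N)&=d\kappa,&\omega'(\cdot,X_N)&=R^{-1}d(P\circ\Pi),\\
dr(X_M)&=0,&\lambda(X_M)&=0,& d\lambda(\cdot,X_M)&=0,&\omega'(\cdot,X_M)&=dM .
\end{aligned}
\end{equation}
The last column also holds on the core.

The time-one chords of $H_k$ from $L$ to $L$ in the core correspond to the critical points of $P|_L$, so they have degree $1$ or $2$. The other chords are indexed by
\[
\cX_k=\{(e,j): j\in\bZ,\ \kappa_e<j\le k\}.
\]
For each $(e,j)$ there are two chords in $U_e$ that wind $j$ times in the $\theta_\beta$-direction. We call $j$ their \emph{level}. The chord $x_e^j$ at $\theta_\alpha=\varphi_e$ has degree $0$, and the chord at $\theta_\alpha=\varphi_e+\frac12$ has degree $1$. There are no chords of negative degree.

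\section{Holomorphic Disks Bounded by Tropical Lagrangians}\label{sec:disks}

Fix an end $e$, and let $F$ be the fiber torus in $U_e$ with $r=3R$ and $p_\alpha=0$. The Hamiltonian $R^{-2}M$ has two chords from $F$ to $L$, both constant. They are $o_0$ at $\theta_\alpha=\varphi_e$ and $o_1$ at $\theta_\alpha=\varphi_e+\frac12$. We grade $F$ so that $o_i$ has degree $i$.

Let $S$ be a disk with three strip-like ends, with coordinates $(s,t)$. In counterclockwise order these are an output, a first input and a second input. The arc from the output to the first input is the \emph{$F$-arc}, and the other two are the $L$-arcs. Choose $\tau:S\to[0,1]$ equal to $t$ on the second input. We take $\tau=0$ on the first input and the adjacent $L$-arc, and $\tau=1$ on the output and the other $L$-arc. Choose a $1$-form $\gamma$ equal to $dt$ on all three ends and vanishing along $\partial S$. We study maps $u:S\to X$ with these boundary conditions that solve
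\begin{equation}\label{eq:floer}
(Du)^{0,1}=0,\qquad Du=du-X_{\sK},\qquad \sK=N\,d\tau+R^{-2}M\gamma .
\end{equation}
The almost complex structure may depend on the point of $S$. It equals $J$ on the exterior and over $\partial S$, and it is within $R^{-1}$ of $J$ elsewhere. On a tube, $u$ has two components $u_\beta$ and $u_\alpha$, which satisfy separate equations.

A \emph{triangle} is a solution asymptotic to $o_0$ at the output and at the first input, and to a degree zero chord $x=x_{e'}^j$ at the second input. The image of the $F$-arc, traversed from input to output, is a loop of class $n\beta+n'\alpha$. Constants $C$ below may depend on $k$, but not on $R$ or $u$.

\subsection{Energy and Width}

Put $\nu(u)=\int u^*\omega'$. Stokes' theorem gives
\begin{equation}\label{eq:nu}
\int u^*\omega=\nu(u)+j\,r(x)-3Rn .
\end{equation}
Now integrate by parts, using the last column of \eqref{eq:ids} for the first inequality below and the usual energy identity for the second. Since $P\circ\Pi$ and $M$ are bounded, and $d\gamma$ and $d\tau\wedge\gamma$ have compact support, we obtain
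\begin{equation}\label{eq:energy}
0\le\int\omega'(Du,Du)\le\nu(u)+\frac CR,\qquad\text{and}\qquad \int|Du|^2\le C(\nu(u)+R)\ \text{ if }n\ge0 .
\end{equation}

Let $l\in(0,3R)$, $l\neq r(x)$, be a regular value of $r\circ u$ and of its restriction to $\partial S$. Let $\Omega$ be a component of $\{r\circ u\ge l\}$. The components of $\Omega\cap\{r\circ u=l\}$ are its \emph{cuts}. Orient a cut $c$ as part of $\partial\Omega$, and define its \emph{width} as $w(c)=-\int_c\lambda(Du)$. The next lemma is a form of the integrated maximum principle of \cite{AS}.

\begin{lemma}\label{lem:width}
The form $\lambda(Du)$ is negative along every cut, and
\[
\sum_c w(c)\le\epsilon_x\bigl(j-h'(l)-\kappa_{e'}\bigr)-\epsilon_F\bigl(n-h'(l)-\kappa_e\bigr).
\]
Here $\epsilon_x$ is $1$ if $\Omega$ contains the second input and $0$ otherwise, and $\epsilon_F$ records in the same way whether $\Omega$ contains the $F$-arc.
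\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}(3) and \eqref{eq:ids}, we have $\lambda(Du)=-d(r\circ u)\circ j_S$, where $j_S$ is the complex structure of $S$. This gives the sign. The form $\eta=u^*\lambda-(h'(l)+\kappa\circ u)\,d\tau$ agrees with $\lambda(Du)$ on the cuts and vanishes on the $L$-arcs. By \eqref{eq:ids}, $d\eta=d\lambda(Du,Du)\ge0$. Apply Stokes' theorem to $\eta$.
\end{proof}

The same proofs apply to Floer strips. For strips of $H_k$, the output chord and its level replace $F$ and $n$ in Lemma~\ref{lem:width}. For strips of $R^{-2}M$ between $F$ and $L$, the first estimate in \eqref{eq:energy} holds, and Lemma~\ref{lem:width} reads $\sum w(c)\le-\epsilon_Fn$.

Taking $l<R$, we see that a triangle with $n>\kappa_e$ has the following property:
\begin{equation}\label{eq:conn}
\{r\circ u\ge l\}\text{ is connected and contains all three ends and the $F$-arc.}
\end{equation}
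We also see that every triangle satisfies $n\le j$.

\begin{lemma}\label{lem:confine}
Let $u$ solve \eqref{eq:floer} with output $o_0$ and any inputs. Let $\Omega$ contain the $F$-arc, with $l<R$, or let $\Omega=S$ and suppose that $u$ stays in the exterior. Assume that the parts of the cuts lying in $U_e$ have total length less than $d/2$ under $u_\alpha$. Then:
\begin{enumerate}
\item $u(\Omega)\subset U_e$, and no cut is a circle;
\item if no cut meets $\{\theta_\alpha=\varphi_e\}$, then there are no cuts and $u_\alpha$ is constant.
\end{enumerate}
The proof of (1) also shows that a Floer strip contained in the exterior lies in one tube.
\end{lemma}

\begin{proof}
(1) Choose regular values $y_\pm$ of $p_\alpha\circ u$, with $d/2<\pm y_\pm<d$, that are not attained on the cuts inside $U_e$. The preimage in $\Omega$ of $U_e\cap\{p_\alpha=y_\pm\}$ is compact and misses $\partial\Omega$, so it is a union of circles. Near these circles $u_\alpha$ is holomorphic, so $u^*d\theta_\alpha$ does not vanish along them. But $u^*d\theta_\alpha$ is exact on $S$. Hence the preimage is empty, and the connected set $u(\Omega)$ lies in $U_e$. Likewise, the exact form $u^*d\theta_\beta-\kappa_ed\tau$ does not vanish along a cut, so no cut is a circle.

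(2) Lift $u_\alpha$ to a function $\zeta=p_\alpha+i(\theta_\alpha-\varphi_e)$ on $\Omega$ that tends to $0$ at the output. It is imaginary on $\partial S$ and satisfies $|\bar\partial\zeta|\le C|\zeta|$. Suppose that $\zeta\not\equiv0$. By the similarity principle \cite{FHS}, its zeros are isolated and count positively.

The argument of $\zeta$ has zero total change along each cut, because $\operatorname{Im}\zeta\neq0$ there and the endpoints are imaginary. The same is true across an end at which $\zeta$ has a nonzero limit. At an end where $\zeta\to0$, it is asymptotic to an eigenfunction of the linearized operator \cite{RS}, and its argument changes by $\pi m$ as $t$ goes from $0$ to $1$. Since $\varphi_e$ is a minimum of $M$, the mode $m=0$ decays at inputs. Thus $m\le0$ at an input and $m\ge1$ at the output. The argument principle then gives a negative number of zeros. So $\zeta\equiv0$, and by hypothesis there can be no cuts.
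\end{proof}

\subsection{Argument Constraints}

The following theorem extends the constraints of \cite[\S\S3.2, 5.4]{Cha}. A bound on $\nu$ replaces the finiteness assumption on boundary classes made there. The theorem also covers $n=0$ for $e\in I$, which is what determines the constant terms.

\begin{theorem}\label{thm:arg}
Given $k$ and $E$, the following holds for all large $R$. Every triangle with $n>\kappa_e$ and $\nu(u)\le E$ lies in $U_e$ and has constant $u_\alpha$. Such a triangle has $x=x_e^n$, $n'=0$ and $\nu(u)=0$. For each $(e,n)\in\cX_k$, the signed count of these triangles is $\pm1$.
\end{theorem}

\begin{proof}
Constants may now depend on $E$. By \eqref{eq:energy}, we have $\int\omega'(Du,Du)\le C$ and $\int|Du|^2\le CR$.

\emph{Step 1: the set $S'=\{r\circ u\le R/2\}$ has bounded area.} By \eqref{eq:conn}, every cross-section of a strip-like end reaches $r\ge3R/4$. On the exterior $d(r\circ u)=dr(Du)$, so a cross-section that meets $S'$ has $\int|Du|^2dt\ge R^2/C$. These cross-sections therefore have measure at most $C/R$, which proves the claim.

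On $S'$ we have $|X_{\sK}|\le C/R$. Hence, for every bounded $2$-form $\varpi$ and every $D\subset S'$,
\begin{equation}\label{eq:err}
\int_Du^*\varpi=\int_D\varpi(Du,Du)+O(R^{-1/2}).
\end{equation}

\emph{Step 2: a level with short cuts.} On $S'\cap u^{-1}(U_e)$ we have $\|du_\alpha\|_{L^2}\le C$ and $\|d(r\circ u)\|_{L^2}\le CR^{1/2}$. By the coarea formula, there is a regular level $l\in(0,R/2)$ at which the parts of the cuts in $U_e$ have total length $O(R^{-1/2})$ under $u_\alpha$. So Lemma~\ref{lem:confine} applies to $\Omega=\{r\circ u\ge l\}$.

\emph{Step 3: there are no cuts.} Otherwise some cut $c$ meets $\{\theta_\alpha=\varphi_e\}$, and so $p_\alpha$ and $\theta_\alpha-\varphi_e$ are $O(R^{-1/2})$ along all of $c$. By \eqref{eq:conn}, both endpoints of $c$ lie on the same $L$-arc. Thus $c$ and a segment of that arc bound a disk $D\subset S'$. As $\tau$ has the same value at both endpoints, the width $w(c)=-\int_cd\theta_\beta$ is an integer, and $1\le w(c)\le k$. Close up the image of the segment by a short path in $L\cap\{r=l\}$. We obtain a loop $a$ in $L$, homologous in $X$ to $\pm w(c)\beta$.

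We claim that $[a]$ lies in a finite subset of $H_1(L)$ independent of $R$ and $u$. Represent a class in $H^1(L;\bR)$ by a closed form that is a constant multiple of $d\theta_\alpha$ on each end. Extend it to a form $\xi$ on $X$ that is a multiple of $\chi(p_\alpha)d\theta_\alpha$ on each tube and is zero on the rest of the exterior. On complex lines, $|d\xi|\le C\omega'$. By \eqref{eq:err}, $\int_Du^*d\xi$ is bounded, while $\int_c\xi=O(R^{-1/2})$. Hence $\int_a\xi$ is bounded, and the claim follows.

Next we estimate $\Theta(a,\varphi_e)$. The form $\sigma(Du,Du)$ vanishes on the exterior, and on the core it is at most $CR^{-1}\omega'(Du,Du)$ in absolute value. So \eqref{eq:err} gives $\int_Du^*\sigma=O(R^{-1/2})$. Join the closed-up cut to a multiple of $\mathsf c_{\varphi_e}$ by a linear homotopy in $\{r=l\}$. There $\sigma=-d\theta_\beta\wedge d\theta_\alpha$. Along $c$ the function $\theta_\beta-\kappa_e\tau$ is monotone, so a lift of $\theta_\beta$ has bounded range, while $\theta_\alpha$ has total variation $O(R^{-1/2})$. The homotopy therefore has $\sigma$-area $O(R^{-1/2})$. We conclude that $\Theta(a,\varphi_e)=O(R^{-1/2})$. For large $R$ this contradicts \eqref{eq:generic}, since only finitely many classes $[a]$ occur.

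\emph{Step 4: the count.} We now know that $u(S)\subset U_e$ and that $u_\alpha$ is constant. Thus $e'=e$, $n'=0$ and $\nu(u)=0$, and integrating $d\theta_\beta$ gives $n=j$.

Conversely, consider the equation for $u_\beta$ on the whole cylinder $\bR\times\bR/\bZ$, with Hamiltonian $h(r)+\kappa_er$. Its solutions have total width zero, so they stay in $r>0$. Composing with the Hamiltonian flow for time $-\tau$ turns them into holomorphic triangles for a domain-dependent complex structure. These are bounded by a circle, a line and a wrapped line. Their signed count does not depend on the complex structure, since the curves bound no nonconstant strips. In the universal cover the curves bound a single embedded triangle with the given corners, so the count is $\pm1$.
\end{proof}

\subsection{Uniform Energy Bounds}

In two cases the bound on $\nu$ is automatic. For $L_q$ we use the two auxiliary complex curves found in \cite[\S5.1]{Cha}.

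\begin{lemma}\label{lem:bound}
Suppose that $L$ is exact, or is a model of $L_q$ with $q\notin\bR$. Then $\nu(u)\le C$ for all triangles with $n>\kappa_e$ and all large $R$.
\end{lemma}

\begin{proof}
Suppose that $\varpi$ is a closed $2$-form vanishing near $L$ and on the tubes, such that $[\omega+\varpi]=0$ in $H^2(X,L;\bR)$. Then $\int u^*(\omega'+\varpi)$ depends only on $(e,e',j,n)$. Indeed, retract the triangles by $\Pi$ and move the $\alpha$-winding of the $F$-arc into $L$. Two triangles with the same $(e,e',j,n)$ then differ by a class in $H_2(X,L)$, even for different values of $R$. There are finitely many such quadruples, so
\begin{equation}\label{eq:inflate}
\nu(u)+\int u^*\varpi\le C .
\end{equation}
If $L$ is exact, take $\varpi=0$.

For $L_q$ with $q\notin\bR$, the functions $Z_1/Z_2=z_1/\bar z_2$ and $Z_1Z_2=\bar z_1z_2$ are proper maps $L_q\to\bC^*$. They omit the values $1$ and $q$ respectively, as one sees by taking imaginary parts in the equation of the curve. The kernel of $H_1(L)\to H_1(X)$ is generated by the difference of the $\theta_2$-circles on the ends $p_1\to\pm\infty$. A chain with this boundary has area $\frac1{2\pi}\log|q|$. Its degree over the omitted value is $-1$ for $Z_1/Z_2$ and $+1$ for $Z_1Z_2$.

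Put $Z=Z_1/Z_2$ if $|q|\ge1$, and $Z=Z_1Z_2$ otherwise. Let $U'\Subset U$ be small disks around the omitted value. Let $\varpi$ be the pullback by $Z$ of a nonnegative form of mass $\frac1{2\pi}|\log|q||$ supported in $U'$. Then \eqref{eq:inflate} holds.

The set $Z^{-1}(U)$ misses $L$ and projects to a strip around a diagonal line. By Lemma~\ref{lem:J}(4), we have $J=J_0$ on it. Also $|dZ(X_{\sK})|\le C/R$ on it, since there $X_{h(r)}=h'(r)\frac{p}{|p|}\cdot\partial_\theta$, and $h'=0$ for $r\le R$. Every cross-section of a strip-like end has an endpoint on $L$, so one that meets $(Z\circ u)^{-1}(U')$ has energy at least $1/C$. This set therefore has area at most $C(1+\int|Du|^2)$. On it, $|\bar\partial(Z\circ u)|\le CR^{-1}(1+|Du|)$. Hence
\[
\int u^*\varpi\ge-CR^{-2}\Bigl(1+\int|Du|^2\Bigr)\ge-CR^{-2}(\nu(u)+R).
\]
Together with \eqref{eq:inflate}, this bounds $\nu(u)$.
\end{proof}

\section{Floer Theory for Tropical Lagrangians}\label{sec:floer}

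We work over the Novikov field $\Lambda=\{\sum a_iT^{\lambda_i}: a_i\in\bC,\ \lambda_i\to+\infty\}$, with valuation ring $\Lambda_0$. Gluing, gradings and signs are as in \cite{Sei08}. Compactness needs an argument, because $L$ is in general neither exact nor conical.

\subsection{Compactness and Wrapped Floer Cohomology}

We use Hamiltonians that are the sum of a function of $p$ and a bounded time-dependent function, with all derivatives of positive order bounded. For the pair $(L,L)$, we require that the chords be nondegenerate and that $\phi_H^1(L)$ stay a positive distance from $L$ outside a compact set. The $H_k$ satisfy these conditions. For the pair formed by a fiber torus and $L$, we use bounded Hamiltonians with nondegenerate chords.

A perturbation datum on a punctured disk $S$ consists of a $1$-form $\sK$ with values in such functions and a family of uniformly tame almost complex structures with bounded derivatives. All bounds are uniform on $S$. We require that:
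\begin{itemize}
\item along an $L$-arc, $\sK$ vanishes and the almost complex structure is $J$;
\item along an arc labeled by a fiber, the values of $\sK$ are constant on that fiber;
\item the derivative $d_S\sK$ is bounded above on $S\times X$.
\end{itemize}
For given data on the ends, the conditions on $\sK$ are convex, and they are preserved by gluing. A solution $u$ is counted with its sign, its holonomy, and the weight $T^{E(u)}$, where
\[
E(u)=\int u^*\omega+\int_0^1H_{\rm out}(x_{\rm out})\,dt-\sum\int_0^1H_{\rm in}(x_{\rm in})\,dt .
\]

\begin{lemma}
Solutions with given asymptotics and bounded $E(u)$ have bounded gradient and lie in a compact subset of $X$.
\end{lemma}

\begin{proof}
Poisson brackets of our functions are bounded, and $d_S\sK$ is bounded above. Hence $\int|Du|^2\le CE(u)+C$. If the gradient were unbounded, then rescaling, and translating in $p$ if necessary, would produce a nonconstant holomorphic plane or half-plane of finite energy. By monotonicity its image is bounded, so it extends to a sphere or a disk. The disk would have boundary on a fiber or a straight cylinder, or would be a $J$-holomorphic disk with boundary on $L$. Stokes' theorem and Lemma~\ref{lem:J}(1) exclude all these cases.

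On an end of type $(L,L)$, a cross-section lying far out in $X$ has energy bounded below, by the distance condition on $\phi^1_H(L)$. Such cross-sections therefore have bounded measure. Cross-sections of the other ends meet a compact fiber. With the gradient bound, this confines $u$.
\end{proof}

The usual constructions now apply. We obtain groups $HF^\bullet(H)=HF^\bullet(L,L;H)$, with continuation maps $HF^\bullet(H)\to HF^\bullet(H')$ whenever $H-H'$ is bounded above. The $H_k$ are cofinal, and we set
\[
HW^\bullet(L,L)=\varinjlim HF^\bullet(H),\qquad A=HW^0(L,L).
\]
The product sends $HF^0(H_k)\otimes HF^0(H_{k'})$ to $HF^0(H_{k+k'+1})$, and there is a unit in $HF^0(H)$ when $H$ is bounded below. There is a continuation map from $H_k$ to $H_{k+1}$ even if they are built from different values of $R$. So each element of $A$ comes from $HF^0(H_k)$ for some $k$ independent of $R$.

\subsection{Fiber Tori and Monomials}

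For $\rho\in(\Lambda^*)^2$, let $F_\rho$ be the fiber over $p=-\val\rho$, with the translation-invariant spin structure. Give it the local system whose holonomy along $m\in\bZ^2$ is $T^{\langle m,p\rangle}\rho^m$.

A Hamiltonian $H^\circ(p)$ is constant on the fiber, so $H^\circ d\tau$ plus a bounded correction is an allowed perturbation on the disk of Section~\ref{sec:disks}. Thus $A$ acts on $HF^\bullet(F_\rho,L)$. The standard gluing arguments, with convexity of the space of data, show that this action is associative and unital.

\begin{lemma}\label{lem:seidel}
For each $m\in\bZ^2$ there is an element $z^m\in A$ that acts on every $HF^\bullet(F_\rho,L)$ as multiplication by $\rho^m$.
\end{lemma}

\begin{proof}
Let $g_t$ be translation by $tm$ in $\theta$. This loop is generated by $\langle m,p\rangle$ and preserves the trivialization of $TX$. As in \cite{Sei97}, the map $u\mapsto g_tu$ identifies the Floer complex of $H$ with that of $H'=H\circ g_t^{-1}+\langle m,p\rangle$. Let $z^m$ be the image of the unit under this identification.

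On the disk $S$ apply $u\mapsto g_\tau u$. Since $g_\tau$ is the identity on the $L$-arcs and on the two ends of type $(F_\rho,L)$, this carries allowed data for $H$ to allowed data for $H'$. It preserves orientations, because $g_\tau$ preserves the framing of the fiber. It adds $m$ to the class of the $F$-arc, and by Stokes' theorem it subtracts $\langle m,p\rangle$ from $E(u)$. So every weight is multiplied by $\rho^m$.
\end{proof}

\begin{lemma}\label{lem:analytic}
The set of $\rho$ with $HF^\bullet(F_\rho,L)\neq0$ is a closed rigid analytic subset of $(\Lambda^*)^2$.
\end{lemma}

\begin{proof}
This is Fukaya's trick \cite{Fuk,Abo14}. Fix $p_0$. After moving $L$ and $J$ by a compactly supported Hamiltonian isotopy, we may assume that $L$ is transverse to the fiber over $p_0$. For $p$ in a small rectangle around $p_0$, choose a small compactly supported isotopy $\Psi$ that preserves $L$ and carries this fiber along the segment to the fiber over $p$.

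The pushforwards of $J$ along $\Psi$ are tame, and $L$ bounds no disks for any of them. By continuation, we may compute $HF^\bullet(F_\rho,L)$ from the pushed-forward data. The strips are then the images of the strips $u$ over $p_0$. After rescaling the generators, the image of $u$ has weight $\pm T^{E(u)+\langle m(u),p_0\rangle}\hol_L(u)\rho^{m(u)}$, where $m(u)$ is the class of its $F$-arc, closed up by fixed paths. By compactness, the sums of these weights converge for every $\rho$ over the rectangle. We thus have a finite complex of free modules over an affinoid algebra, and the locus where it is not acyclic is Zariski closed.
\end{proof}

\subsection{Transversality}

We will compute with the data of Section~\ref{sec:disks}, so we check that they can be chosen regular. A nonstationary solution that enters the interior of the core is made regular by a generic small perturbation of $J$ there, away from $\partial S$ \cite{FHS}. On the disk $S$ we allow this perturbation to decay rapidly along the ends, as in \cite{AS}.

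Any other solution under consideration lies in a tube by Lemma~\ref{lem:confine}, and its linearization is a sum of two operators of rank one. On a punctured disk, such an operator is surjective if its index is nonnegative \cite[\S\S11, 13]{Sei08}. For a strip, $u_\beta$ is stationary, and $u_\alpha$ is a Floer strip in a cylinder, of index $0$ or $1$. For a solution of \eqref{eq:floer} with output $o_0$, the component $u_\alpha$ is constant, and both indices are $0$. Solutions with output $o_1$ do not enter the action in degree zero, nor the cobordisms that compare it with the action defined by other data.

\section{Distinguished Basis of the Floer Cohomology}\label{sec:basis}

\subsection{Expansions at the Ends}

Fix $e$, and let $F_\rho$ be supported on the torus $F$ of Section~\ref{sec:disks}. Put
\[
t_e=\rho^{\beta},\qquad \hat t=T^{r_0}\rho^\beta,\qquad \hat w=T^{c_e}\rho^\alpha ,
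\]
so that $\val\hat t=-3R$ and $\val\hat w=0$. By \eqref{eq:nu}, the weight of a strip or a triangle is $\pm T^{\nu(u)}\hol_L(u)\,\hat t^{\,n}\hat w^{n'}$, times a factor depending only on its asymptotics. For strips we define $n$ and $n'$ by closing up the boundary along a fixed path in $F\cap L$.

By Lemma~\ref{lem:width}, every strip from $o_0$ to $o_1$ has $n\le0$, and those with $n=0$ lie in the exterior. The latter are the two strips in the $\alpha$-cylinder, which have $\nu=0$. Up to a monomial factor, the coefficient of $o_1$ in the differential of $o_0$ is therefore
\[
\hat w-\zeta_e+\sum_{n<0}D_n(\hat w)\,\hat t^{\,n}.
\]
Here $\zeta_e$ is, up to sign and inversion, the holonomy of $L$ around $e$. Each $D_n$ is a convergent Laurent series whose coefficients have valuation at least $-1$, by \eqref{eq:energy}. By Hensel's lemma, this expression has a root
\[
\hat w=W\in\Lambda_0[[T^{-1}\hat t^{-1}]]
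\]
with constant term $\zeta_e$. The series $W$ converges for $\val\hat t=-3R$. At each of the resulting points $\rho$ we have $HF^0(F_\rho,L)=\Lambda o_0$.

We rescale the generator $x=x_{e'}^j$ by $T^{\int H_k(x)dt-j(r(x)+r_0)}$, and we choose its sign so that the count in Theorem~\ref{thm:arg} is $+1$. This is the action rescaling of \cite{Cha}. The coefficient with which $x$ acts on $o_0$ is then
\begin{equation}\label{eq:iota}
\iota_e(x)=T^{-jr_0}\sum_u\pm T^{\nu(u)}\hol_L(u)\,\hat t^{\,n}W^{n'} .
\end{equation}
Since $n\le j$, this is a series in $\Lambda((t_e^{-1}))$ of degree at most $j$. By compactness it converges for $\val\hat t=-3R$.

A convergent Laurent series is determined by its values. So for each $R$, formula \eqref{eq:iota} defines a ring homomorphism
\[
\iota_e^R:A\to\Lambda((t_e^{-1})),\qquad \iota_e^R(z^{n\beta+n'\alpha})=t_e^{\,n}\,(T^{-c_e}W)^{n'},
\]
where the second equation is Lemma~\ref{lem:seidel}. The \emph{principal part} of a collection of series, one for each end, is the list of the coefficients of $t_e^j$ with $j>\kappa_e$. Let
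\[
\sP_R:CF^0(H_k)=\Lambda^{\cX_k}\longrightarrow\Lambda^{\cX_k}
\]
send a cochain to the principal part of its series \eqref{eq:iota}.

\begin{proposition}\label{prop:P}
The matrix $\sP_R$ preserves the filtration by level, and it converges $T$-adically to the identity as $R\to\infty$. In the cases of Lemma~\ref{lem:bound}, it is the identity for large $R$.
\end{proposition}

\begin{proof}
The first claim is the inequality $n\le j$. Only triangles with $n>\kappa_e$ contribute to $\sP_R$, and each contributes terms of valuation at least $\nu(u)-C$. By Theorem~\ref{thm:arg}, for large $R$ those with $\nu(u)\le E$ contribute exactly the identity matrix. Here $E$ is arbitrary. In the cases of Lemma~\ref{lem:bound}, one value of $E$ covers all the triangles.
\end{proof}

In particular $\sP_R$ is invertible for large $R$. This has the following consequence:
\begin{equation}\label{eq:inj}
\text{if $(\iota_e^R(a))_e$ has zero principal part for arbitrarily large $R$, then $a=0$.}
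\end{equation}

\subsection{The Mirror Curve}

\begin{theorem}\label{thm:curve}
The ring $A$ is commutative, and the elements $z^m$ generate a subring $B=\Lambda[z_1^\pm,z_2^\pm]/(\check f)$, where $\check f$ is squarefree with Newton polygon $\Delta$. The ring $A$ is contained in the normalization of $B$. The punctures of $\Spec A$ correspond to the ends of $L$, and $\iota_e^R$ is the Laurent expansion at the puncture $e$, for every $R$. Finally, $HF^\bullet(F_\rho,L)\ne0$ if and only if $\check f(\rho)=0$.
\end{theorem}

\begin{proof}
\emph{The function field.} By \eqref{eq:inj}, the ring $A$ is commutative and reduced, and $m\mapsto z^m$ is a homomorphism to its group of units. Choose $m$ with $\langle m,v_e\rangle\neq0$ for all $e$, and put $z=z^m$. Every $\iota_e^R(z)$ is nonconstant, so \eqref{eq:inj} shows that $A$ is torsion free over $\Lambda[z]$.

The rank of $A$ over $\Lambda[z]$ is finite. Indeed, suppose that $a_1,\dots,a_N$ are independent. The $N(l+1)$ elements $z^ia_j$ with $0\le i\le l$ come from $HF^0(H_{k_0+lk_1})$, where $k_1$ depends only on $z$. This group has dimension at most $b(k_0+lk_1+1)$, so $N\le bk_1$. Hence $A\otimes_{\Lambda[z]}\Lambda(z)$ is the ring of rational functions on a smooth projective curve $Y$, possibly disconnected.

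\emph{The punctures.} Each $\iota_e^R$ is the expansion at a point $y_e^R\in Y$ at which $z^{-\beta_e}$ is a uniformizer. This point is a zero or a pole of $z$, so there are finitely many possibilities. Choose a sequence $R\to\infty$ along which $y_e^R=y_e$ is constant for every $e$. The orders of the monomials at $y_e^R$ determine $v_e$, and the value of $z^{\alpha_e}$ there determines $c_e$. So the $y_e$ are distinct. By \eqref{eq:inj}, the elements of $A$ that are regular at all the $y_e$ form a space of dimension at most $b$.

Suppose that some $a\in A$ had a pole at another point $y$. Take a finitely generated subalgebra $A'\subset A$ that contains $a$ and has the same total ring of fractions as $A$. It has finite codimension in its normalization. The normalization contains all functions with poles only at $y$, and these form an infinite-dimensional space. Then $A'$ contains an infinite-dimensional space of such functions, which is a contradiction. Thus $A\subset\cO(Y^\circ)$, where $Y^\circ=Y\setminus\{y_e\}$. For any $R$, the point $y_e^R$ is a pole of $z^{\beta_e}$, so it is one of the $y_{e'}$. Comparing $v_e$ and $c_e$ gives $y_e^R=y_e$.

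\emph{The equation.} Every component of $Y$ contains some $y_e$, because $z$ is nonconstant on it. The monomials define a finite map from $Y^\circ$ onto a reduced curve $C=\{\check f=0\}=\Spec B$. In the toric surface of $\Delta$, the point $y_e$ maps transversally to the point $z^{\alpha_e}=T^{-c_e}\zeta_e$ of the divisor of $v_e$. These boundary points are distinct, and each has a single unramified preimage. So the map is birational on every component, and $\cO(Y^\circ)$ is the normalization of $B$. The number of branches at infinity in the direction $v_e$ is the lattice length of the corresponding edge of $\Delta$. Hence $\check f$ has Newton polygon $\Delta$, after multiplication by a monomial.

\emph{The support.} The element $\check f(z_1,z_2)$ is zero in $A$ and acts on $HF^\bullet(F_\rho,L)$ by $\check f(\rho)$. So the support lies in $C$. It is a closed analytic set by Lemma~\ref{lem:analytic}. For each end, it contains the infinitely many points with $\hat w=W$ and $\val\hat t=-3R$. These lie in an affinoid subset of the component of $C$ through $y_e$. The support therefore meets every component of $C$ in a set of dimension one. The analytification of an irreducible variety is irreducible \cite{Con}, so the support is all of $C$.
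\end{proof}

\subsection{The Basis}

Let $A_{\le k}\subset A$ be the space of functions with poles of order at most $k$ at every puncture. Order the set $\cX=\bigcup_k\cX_k$ by level, breaking ties by a fixed order of the ends. Call an element of $\cX$ a \emph{gap} if it is not the largest index occurring in the principal part of any $a\in A$.

\begin{theorem}\label{thm:basis}
Fix $k\ge0$, and let $R$ be large.
\begin{enumerate}
\item The map $HF^0(H_k)\to A$ is injective with image $A_{\le k}$.
\item As $R\to\infty$, the cocycle representing $a\in A_{\le k}$ converges to the principal part of $a$. In the cases of Lemma~\ref{lem:bound}, the two are equal for large $R$.
\item $\dim A/B\le g$, and there are exactly $g-\dim A/B+|I|-1$ gaps.
\item For each $x\in\cX_k$ that is not a gap, there is a unique cocycle of the form $x+\sum_y a_{xy}\,y$, where $y$ runs over the gaps in $\cX_k$. These cocycles form a basis of $HF^0(H_k)$. As $R\to\infty$, their classes converge to the unique functions $\vartheta_x\in A_{\le k}$ with principal parts of the same form.
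\end{enumerate}
The functions $\vartheta_x$ do not depend on $k$, and they form a basis of $A$.
\end{theorem}

\begin{proof}
There are no generators of degree $-1$, so $HF^0(H_k)$ is the space of cocycles. If a cocycle represents $a$, then $\sP_R$ sends it to the principal part of $a$. By Proposition~\ref{prop:P}, the map in (1) is therefore injective with image in $A_{\le k}$, and (2) will follow from (1).

For surjectivity, choose $k'\geq k$ so that the finite-dimensional space $A_{\le k}$ comes from $HF^0(H_{k'})$. The inverse of $\sP_R$ preserves the filtration by level. So the cocycles representing $A_{\le k}$ involve only generators of level at most $k$. Choose the function $h$ for $H_{k'}$ to have slope $k+\frac12$ on an interval. Continuing it linearly from that interval defines a Hamiltonian $H_k$. Apply Lemma~\ref{lem:width} with $l$ in the interval. It shows that, for either Hamiltonian, strips with input of level at most $k$ stay in $r\le l$. The two differentials thus agree on these generators, and $\dim HF^0(H_k)\ge\dim A_{\le k}$. Any other choice of $h$ changes $H_k$ by a bounded function, which does not change its Floer cohomology. This proves (1) and (2).

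Next we show that $A_{\le0}=\Lambda$. Let $P'$ equal $\Phi$ on the exterior and restrict to a Morse function on $L$ with a single local minimum. Put $H'=h(r)+R^{-1}P'$, where the slope of $h$ now increases from $0$ to $\frac34$. Then $H'$ has a single chord of degree zero, and $H_0-H'$ is bounded above. By (1), $\dim A_{\le0}\le1$.

Let $\overline C$ and $\overline C_A$ be the projective curves obtained from $\Spec B$ and $\Spec A$ by adding the smooth points $y_e$. The first is the closure of $C$ in the toric surface of $\Delta$, so $h^0(\cO_{\overline C})=1$ and $h^1(\cO_{\overline C})=g$. Since $H^0(\cO_{\overline C_A})=A_{\le0}=\Lambda$, we have an exact sequence
\[
0\to A/B\to H^1(\cO_{\overline C})\to H^1(\cO_{\overline C_A})\to0 .
\]
This gives the bound in (3). For large $k$, Riemann--Roch gives $\dim A_{\le k}=bk+1-g+\dim A/B$, while $|\cX_k|=bk+|I|$. The difference is the number of gaps.

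Finally, by Gaussian elimination, the coefficients of the principal part at the non-gaps are coordinates on $A_{\le k}$. The $\vartheta_x$ form the dual basis. By (2), the corresponding coefficients of the cocycles converge to these coordinates. They are therefore coordinates for large $R$, and their dual basis converges to the $\vartheta_x$.
\end{proof}

\subsection{Examples}

For $L_q$, take $\beta_e=v_e$, and let $I$ consist of the ends $p_1\to-\infty$ and $p_2\to-\infty$. Write $x^0$ and $y^0$ for their generators of level zero. For $i>0$, write $x^{\pm i}$ and $y^{\pm i}$ for the generators of level $i$ on the ends $p_1\to\pm\infty$ and $p_2\to\pm\infty$. As in \cite{Cha}, choose the spin structure and local system so that the punctures of the two ends in $I$ are $(0,1)$ and $(1,0)$. In our notation this means that $\zeta_e=1$ for $e\in I$.

\begin{theorem}\label{thm:Lq}
Let $q\neq0,1$. Then
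\[
HW^0(L_q,L_q)=\Lambda[z_1^\pm,z_2^\pm]/(1-z_1-z_2+Q^{-1}z_1z_2),\qquad \val Q=-\tfrac1{2\pi}\log|q| .
\]
If $q\notin\bR$ and $R$ is large, then $HF^0(H_k)$ has the basis
\[
x^0+y^0=1,\qquad x^i+y^0=z_1^i,\qquad y^i+x^0=z_2^i\qquad(0<|i|\le k).
\]
For real $q$, these equations hold in the limit $R\to\infty$.
\end{theorem}

\begin{proof}
Here $g=0$, so $A=B$. The polynomial $\check f$ is determined by its Newton polygon and its points at infinity, which gives the first formula.

The function $z_1^i$ has a single pole, at which it equals $t_e^{|i|}$. At the puncture $(0,1)$ it is a nonzero power of $t_e$, so its constant term is $0$. At the puncture $(1,0)$ its constant term is $1$. Its principal part is thus $x^i+y^0$. The functions $z_2^i$ and $1$ are treated in the same way. These $4k+1$ functions form a basis of $A_{\le k}$, and Theorem~\ref{thm:basis} applies.
\end{proof}

We turn to higher genus. Consider a family $f_s=\sum_{m\in\Delta\cap\bZ^2}a_ms^{-l_m}z^m$ with all $a_m\neq0$. Assume that the corner locus $\Gamma$ of $\max_m(\langle m,p\rangle-l_m)$ is dual to a unimodular triangulation of $\Delta$. For large $s$, the polynomial $f_s$ satisfies Assumption~\ref{ass}.

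\begin{proposition}\label{prop:trop}
For large $s$ and every local system, the curve $\{\check f_s=0\}$ is smooth of genus $g$, and $A=B$.
\end{proposition}

\begin{proof}
Rescale the plane by $2\pi/\log s$. Outside an $o(1)$-neighborhood of $\Gamma$, one monomial of $f_s$ dominates the others. So the projection of $L$ lies in such a neighborhood. Fibers disjoint from $L$ have zero Floer cohomology with $L$. By Theorem~\ref{thm:curve}, the corner locus of the tropicalization of $\check f_s$ therefore lies in the same neighborhood.

The rescaled tropicalizations are convex functions with slopes in $\Delta\cap\bZ^2$. Normalize them to vanish at the origin. Along a subsequence of any sequence $s\to\infty$, they converge to a tropical polynomial with corner locus in $\Gamma$. By balancing at the trivalent vertices, this limit gives all edges of $\Gamma$ the same weight. On the unbounded region belonging to a vertex $m$ of $\Delta$, its slope is $m$. So the weight is one, and the limit is $\max_m(\langle m,p\rangle-l_m)$ up to a constant.

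Hence, for large $s$, the polynomial $\check f_s$ induces the given unimodular triangulation. Its initial forms then have smooth zero sets, and so does $\check f_s$. Thus $B$ is normal, and $A=B$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $f=z_1+z_2+(z_1z_2)^{-g}$ with $g\ge1$. For a suitable local system, $\Spec A$ is a projective line with three punctures, and $\dim A/B=g$.
\end{proposition}

\begin{proof}
The Newton triangle has primitive edges and $g$ interior lattice points. The ratios of the three monomials define an isogeny of degree $2g+1$, under which $\{f=0\}$ is the preimage of the line $1+z_1+z_2=0$. After rotation this is a covering $X\to X'$, linear in $(p,\theta)$, that multiplies $\omega$ by $2g+1$. Let $L'$ be a model of the pair of pants with $\xi_0=0$, and let $L$ be its preimage, with the pulled-back spin structure and local system. Then $L$ is a model of $L_f$. Both Lagrangians are exact, so they bound no disks for any tame almost complex structure. We may therefore compute $A$ from pulled-back Floer data.

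Send each chord of $L'$ to the sum of its lifts. Solutions on a disk lift uniquely once one asymptotic chord is lifted. So, after rescaling $T$, this defines a unital ring homomorphism from $A'=HW^0(L',L')$ to $A$. It commutes with the construction in Lemma~\ref{lem:seidel} for $m\in H_1(X)\subset H_1(X')$. Its image therefore contains $B$.

By Theorems~\ref{thm:curve} and \ref{thm:basis} in genus zero, $A'$ is the ring of functions on a line with three punctures. The homomorphism is injective, because $A'$ is a one-dimensional domain and the image is infinite-dimensional. Thus $B\subset A'\subset A$, where $A'$ is normal and $A$ lies in the normalization of $B$. Hence $A=A'$. Now $H^1(\cO_{\overline C_A})=0$, and the exact sequence in the proof of Theorem~\ref{thm:basis} gives $\dim A/B=g$.
\end{proof}

\end{document}
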